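\documentclass[prl,twocolumn,showpacs,nofootinbib]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Transverse charge densities and minimal size of particles of any spin}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give the light-front transverse charge density of a particle of mass $M$ in closed form, for any spin $j$ and any polarization, and determine how narrow a non-negative density can be. At large $j$ the smallest rms radius of the helicity-$j$ state is asymptotic to $\sqrt{2j}/M$ for charge and to $j/(\sqrt2 M)$ for momentum. The averaged null energy condition implies a momentum radius of at least $(j-1)/(\sqrt2M)$ for every spin. We also find the fastest allowed rate of fall-off and, for spin 1 with $g=2$, the entire allowed region of charge radius and quadrupole moment.
\end{abstract}

\pacs{13.40.Gp, 11.30.Cp, 21.10.Ft}

\maketitle

Transverse densities give a relativistically exact spatial meaning to elastic form factors (FFs); see Refs.~\cite{Soper,reviews} for their foundations and for reviews. Carlson and Vanderhaeghen~\cite{CV} derived the charge densities of a spin-1 particle, evaluated them for the deuteron, and showed that their dipole and quadrupole moments vanish when the static moments are those of the $W$ boson. There are extensions to spin 3/2~\cite{Alex}, to other frames~\cite{LW}, and to the energy-momentum tensor~\cite{EMT}. For general spin, Lorc\'e~\cite{Lorce} obtained the multipole structure, the natural moments and one row of the helicity matrix, the other rows being fixed implicitly by angular conditions.

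In this letter we solve these conditions for the charge density of any spin. We then ask which densities can occur at all, and find that Lorentz covariance and positivity force a particle with spin to have a minimal size. Related results are the classical bound of M{\o}ller~\cite{Moller}, the theorem of Weinberg and Witten on massless particles~\cite{WW}, and bounds on the cutoff of higher-spin effective theories~\cite{EFT}. Positivity of transverse densities has been used for the nucleon~\cite{pos,DN} and to relate radial moments to one another~\cite{Moh}. To our knowledge, the spin-dependent radius bounds and the fall-off bound below are new.

We set $M=1$ except in some final results. We use a frame with $q^+=0$ and transverse momentum transfer $\vec q$, and write $Q=|\vec q\,|$, $\kappa=Q/2$, $\eta=\kappa^2$. Charge ($n=1$) and momentum ($n=2$) are measured by ${\cal O}_1=J^+$ and ${\cal O}_2=T^{++}$. The density is a matrix $\rho$ in light-front helicity, defined by
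\begin{align}
&\langle P^+,\tfrac{\vec q}{2},\lambda'|{\cal O}_n(0)|P^+,-\tfrac{\vec q}{2},\lambda\rangle
=2(P^+)^n\,G_{\lambda'\lambda}(\vec q\,),\nonumber\\
&G(\vec q\,)=\int d^2b\;e^{i\vec q\cdot\vec b}\,\rho(\vec b),\qquad G(0)=1 .
\end{align}
Charge is counted in units of the total charge. Phases are those of Ref.~\cite{CV}, and parity and time-reversal invariance are assumed. Unless stated otherwise, $\vec q$ points along $x$.

Let $|\vec s\,\rangle=\chi^{\otimes 2j}$, with $\vec s=\chi^\dagger\vec\sigma\chi$, be the state of spin projection $j$ along the unit vector $\vec s$. The expectation values $G_{\vec s}$ and $\rho_{\vec s}$ in these states determine the whole matrices, whose elements are, up to binomial factors, the coefficients of a polynomial in $\chi$ and $\chi^*$.

We begin with the charge density, which may for now have either sign. The conserved current has exactly $2j+1$ real FFs~\cite{Durand,Lorce}. To construct them we represent the particle as a symmetric product of $2j$ Dirac spinors $U$~\cite{BW}. The light-front bilinears are
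\begin{gather}
\bar U'U=2(1+i\kappa\sigma_y),\qquad \bar U'\gamma^+U=2P^+,\nonumber\\
\bar U'\gamma_5U\propto\kappa\sigma_x .
\end{gather}
For $l=0,\dots,2j$, multiply $2j-l$ scalar bilinears, $2\lfloor l/2\rfloor$ pseudoscalar bilinears, and either $P^\mu$ ($l$ even) or $\bar U'\gamma^\mu U$ ($l$ odd). Each product is a conserved current with the required discrete symmetries. Together they give
\begin{gather}
G_{\vec s}=\sum_{l=0}^{2j}F_l(Q^2)\,u^{2j-l}\,v^{2\lfloor l/2\rfloor},
\label{eq:F}\\
u=1+i\kappa s_y,\qquad v=\kappa s_x .\nonumber
\end{gather}
Between the bra $(1,0)^{\otimes2j}$ and the ket $(1,w/\kappa)^{\otimes 2j}$, the factors $u$ and $v$ are replaced by $1+w$ and $w$. Hence
\begin{gather}
\sum_{k=0}^{2j}t_kw^k=\sum_{l=0}^{2j}F_l\,(1+w)^{2j-l}w^{2\lfloor l/2\rfloor},
\label{eq:t}\\
t_k(Q^2)\equiv\tbinom{2j}{k}^{1/2}\kappa^{-k}\,G_{j,j-k}.\nonumber
\end{gather}
The polynomials on the right vanish to different orders at $w=-1$, so they form a basis of the polynomials of degree at most $2j$. Our $2j+1$ currents are therefore independent, and Eq.~(\ref{eq:F}) is the general one. The $F_l$ are constant linear combinations of the $t_k$.

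Fourier transforming, we find that a charge density comes from a covariant current if and only if
\begin{align}
\rho_{\vec s}(\vec b)=\sum_{l=0}^{2j}&
\Big[1-\frac{(\vec s\times\hat z)\cdot\vec\nabla}{2M}\Big]^{2j-l}\nonumber\\
&\times\Big[-\frac{(\vec s\cdot\vec\nabla)^2}{4M^2}\Big]^{\lfloor l/2\rfloor}f_l(b),
\label{eq:rho}
\end{align}
where the radial profiles $f_l$ are the transforms of the $F_l$. For spin 1, Eq.~(\ref{eq:t}) and the helicity FFs of Ref.~\cite{CV} give $F_1=G_M$, $F_2=-G_Q$ and $F_0=(G_C-G_M+\eta G_Q/3)/(1+\eta)$. All four densities of that reference are contained in this case.

The $F_l$ can also be eliminated. Write Eq.~(\ref{eq:F}) as ${\cal E}+{\cal M}$, the sums over even and odd $l$. These are even in $v$ and homogeneous in $(u,v)$, of degrees $2j$ and $2j-1$. Putting $w=\pm v/(u\mp v)$ in Eq.~(\ref{eq:t}) gives
\begin{equation}
{\cal E}+(u\mp v){\cal M}=\sum_k t_k(\pm v)^k(u\mp v)^{2j-k}.
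\end{equation}
With $s_\pm=s_x\pm is_y$ one has $u\mp v=1\mp\kappa s_\mp$. Adding the two equations with weights $s_\pm/2s_x$ yields
\begin{align}
G_{\vec s}=\frac{1}{2s_x}\sum_{k=0}^{2j}t_k\,(\kappa s_x)^k
&\big[s_+(1-\kappa s_-)^{2j-k}\nonumber\\
+(-1)^k&s_-(1+\kappa s_+)^{2j-k}\big].
\label{eq:all}
\end{align}
Every helicity amplitude is thereby expressed through the unconstrained top row. This solves all the angular conditions~\cite{CJ} at once.

The moments follow directly; we assume that those we use exist. For the complex vector $\vec q=\zeta(1,i)$ one has $Q^2=0$, $v=\zeta s_+/2$ and $u=1+v$. Expanding Eqs.~(\ref{eq:F}) and (\ref{eq:t}) in $\zeta$, and using $\langle\vec s\,|S_+^k|\vec s\,\rangle=k!\binom{2j}{k}(s_+/2)^k$, we get the multipoles in every spin state,
\begin{equation}
\int d^2b\,(b_x+ib_y)^k\rho=t_k(0)\tbinom{2j}{k}^{-1}(-iS_+)^k .
\label{eq:mult}
\end{equation}
The magnetic moment, in units $e/2M$, is $F_1(0)=gj$, so that $t_1(0)=j(2-g)$. For spin 1, $t_2(0)=1-g-G_Q(0)$, and Eq.~(\ref{eq:mult}) gives the two moments of Ref.~\cite{CV}. At order $\kappa^2$, Eq.~(\ref{eq:all}) gives
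\begin{align}
2\langle b_x^2\rangle_{\vec s}=R_j^2&-j(2j-1)(g-1)(s_x^2+s_y^2)\nonumber\\
&-t_2(0)\,s_x^2 ,
\label{eq:second}
\end{align}
where $R_\lambda^2=\int d^2b\,b^2\rho_{\lambda\lambda}$. Since $\langle j^2-S_z^2\rangle_{\vec s}=j(j-\frac12)(s_x^2+s_y^2)$, a particle with $g=2$ and $t_2(0)=0$ has $R_j^2-R_\lambda^2=2(j^2-\lambda^2)/M^2$. For $j\ge1$, natural moments thus do not make the density a point.

We next turn to the restrictions on size. They rest on a factorization that holds for both operators. Let
\begin{equation}
N\equiv 2j-n\ge1 .
\end{equation}
(For $2j\le n$ the bilinears above allow $G=1$, and there is no minimal size.) In the Breit frame,
\begin{equation}
G=e^{i\theta S_y}\,G^B\,e^{i\theta S_y},\qquad\tan\theta=\kappa,
\end{equation}
where $G^B$ refers to canonical spin and the exponentials are Melosh rotations~\cite{CJ}. Rotations about $x$ leave both momenta fixed, so a tensor of rank $n$ has $G^B_{m'm}=0$ for $|m'-m|>n$ in the $S_x$ basis.

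The coefficient of $G^B_{m'm}$ in $G_{\vec s}$ is proportional to a product of $2j$ factors $\chi^\dagger{\cal R}|a'\rangle\langle a|{\cal R}\chi$. Here ${\cal R}=e^{i\theta\sigma_y/2}$, and $a,a'$ label eigenstates of $\sigma_x$. Each factor is of first degree in $\vec s$. The spinors can be paired so that only $|m'-m|$ factors have $a'\ne a$. The others, at least $N$ in number, equal $(u\cos\theta\pm s_x)/2$. For $\vec s=(0,\cos\varphi,\sin\varphi)$ we conclude that
\begin{equation}
G_{\vec s}(Q)=(1+i\kappa\cos\varphi)^N\,H(Q,\varphi),
\label{eq:fact}
\end{equation}
where $H$ is a trigonometric polynomial in $\varphi$ of degree at most $n$, however large $j$ may be. Here $Q=q_x$ may take either sign.

We call a density non-negative if it is so in every spin state, $\delta$-functions being allowed. For momentum this follows from the averaged null energy condition (ANEC), $\int dx^-T^{++}\ge0$, established in Refs.~\cite{ANEC}. Indeed, in a wave packet with a fixed spin state, the expectation value of this operator is a positive multiple of the density convoluted with the packet's transverse probability distribution, which can be made arbitrarily narrow. For charge, non-negativity is a hypothesis, appropriate when the charged constituents have one sign.

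Consider first the momentum density. Since $\vec b$ is measured from the center of $P^+$, one has $\int d^2b\,\vec b\,\rho=0$~\cite{Soper}. Let $\gamma_a$ denote a random variable with distribution $\gamma^{a-1}e^{-\gamma}/\Gamma(a)$. The factor $(1+i\kappa\cos\varphi)^{-N}$ is the Fourier transform of the distribution of $-\frac12\gamma_N\cos\varphi$. By Eq.~(\ref{eq:fact}), $H$ is then the Fourier transform of a \emph{probability} distribution $h_\varphi$, that of
\begin{equation}
X=b_x-\tfrac12\gamma_N\cos\varphi ,
\end{equation}
with $\vec b$ drawn independently from $\rho_{\vec s}$. Its mean is $-(j-1)\cos\varphi$. Like $H$, it is of degree at most two in $\varphi$.

Such a family can shift its mean rapidly only if it is wide. To show this, divide the $X$-axis into finitely many intervals, with probabilities $P_a(\varphi)$. By the Fej\'er--Riesz theorem, each of these non-negative trigonometric polynomials is $|\psi_a|^2$, where $\psi_a$ is a combination of $e^{-i\varphi}$, $1$ and $e^{i\varphi}$. The vector $\psi=(\psi_a)$ has unit length for all $\varphi$. Bernstein's inequality states that $\max|f'|\le\max|f|$ for a trigonometric polynomial of degree one. Applied to the projection of $\psi$ on any fixed unit vector, it gives $\|\psi'\|\le1$. For real numbers $x_a$, the Schwarz inequality now yields
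\begin{equation}
\Big|\frac{d}{d\varphi}\sum_a x_aP_a\Big|
\le2\sum_a|x_a\psi_a\psi_a'|\le2\Big(\sum_a x_a^2P_a\Big)^{1/2}.
\end{equation}
Let the step function with values $x_a$ tend to $X$, staying below $|X|$ in modulus. The sums converge, and so do their derivatives, because the degree in $\varphi$ is fixed. Thus $|d\langle X\rangle/d\varphi|\le2\langle X^2\rangle^{1/2}$. This is the Cram\'er--Rao argument behind the Heisenberg limit of interferometry~\cite{GLM}.

At $\varphi=\pi/2$ the state has helicity $j$, and $X=b_x$, so $\langle X^2\rangle=R_j^2/2$. The ANEC therefore implies
\begin{equation}
R_j\ge\frac{j-1}{\sqrt2\,M}\qquad\text{(momentum)} .
\label{eq:Rmom}
\end{equation}

For a non-negative charge density the dipole moment is free. Put $\nu=g/2-1$. The Schwarz inequality for the $(j,j-1)$ element of Eq.~(\ref{eq:mult}) with $k=1$ gives $R_j^2\ge2j\nu^2$. The inequality $\langle b_x^2\rangle\ge\langle b_x\rangle^2$ at $\vec s=\hat y$, with Eq.~(\ref{eq:second}), gives $R_j^2\ge j[\nu^2+N(1+\nu)^2]$. The two bounds coincide at $\nu=-\sqrt N/(1+\sqrt N)$. The first grows to the left of this point and the second to the right. Whatever the static moments, it follows for $j\ge1$ that
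\begin{equation}
R_j\ge\frac{\sqrt{2j}}{M}\,\frac{\sqrt{2j-1}}{1+\sqrt{2j-1}}\qquad\text{(charge)} .
\label{eq:Rch}
\end{equation}

We now show that the leading coefficients in Eqs.~(\ref{eq:Rmom}) and (\ref{eq:Rch}) cannot be improved. For a complex two-spinor $\xi$, define $\hat e=\xi^\dagger\vec\sigma\xi/|\xi|^2$ and $\vec d=\hat e\times\hat z$. With $Z=1-\frac i2\vec q\cdot(\vec\sigma\times\hat z)$, the function $e^{-\xi^\dagger Z\xi}$ is the Fourier transform of a positive point weight $e^{-|\xi|^2}$ at $\vec b=\frac12|\xi|^2\vec d$. Also $\det Z=1+\eta$ and $\chi^\dagger Z^{-1}\chi=u/(1+\eta)$. Wick's theorem gives
\begin{equation}
\int\frac{d^4\xi}{\pi^2N!}\,e^{-\xi^\dagger Z\xi}\,|\chi^\dagger\xi|^{2N}
=\frac{u^N}{(1+\eta)^{N+1}} .
\label{eq:exch}
\end{equation}
Take $N=2j-1$. The left side defines a non-negative density, since $|\chi^\dagger\xi|^{2N}$ is the expectation value of the positive matrix $(\xi\xi^\dagger)^{\otimes N}\otimes1$ restricted to spin $j$. The right side is Eq.~(\ref{eq:F}) with the single FF $F_1=(1+\eta)^{-2j}$. Its radius is $R_j=\sqrt{2j}/M$.

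For momentum we take
\begin{align}
G&={\cal N}\int d^4\xi\;e^{-\xi^\dagger Z\xi}\,|\xi|^4\,W\,(\xi\xi^\dagger)^{\otimes2j},
\label{eq:exmom}\\
W&=\frac{1}{1+\epsilon}\Big[e_z^2+\int\frac{d\phi_m}{2\pi}
\big(\sqrt\epsilon-\sqrt2\,\hat m\cdot\vec d\,\big)^2e^{iL\vec q\cdot\hat m}\Big],\nonumber
\end{align}
where $\hat m$ is a transverse unit vector of azimuth $\phi_m$, and $\epsilon,L>0$. For each $\hat e$, $W$ is the Fourier transform of a probability distribution for a displacement $\vec c$, made of a point and a ring. The density is therefore non-negative, and by rotational invariance the constant ${\cal N}$ can be chosen so that $G(0)=1$.

To check covariance, note that $|\xi|^4W$ is quadratic in $\xi$ and in $\xi^*$. Every Wick contraction of $G_{\vec s}$ thus contains $u^{2j-2}$, multiplied by a polynomial of degree at most two in $\vec s$. This polynomial is even in $s_x$ and in $s_z$, because $e^{-\xi^\dagger Z\xi}W$ is even in $e_x$ and in $e_z$. It is hence a combination of $1$, $is_y$, $s_y^2$ and $s_x^2$. Hermiticity and a rotation by $\pi$ about $z$ show that the coefficients are real, the second being odd in $Q$ and the others even. The last two vanish at $Q=0$. Consequently
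\begin{equation}
G_{\vec s}=u^{2j-2}\big(\tilde F_0u^2+\tilde F_1v^2+\tilde F_2u+\tilde F_3\big),
\end{equation}
with real FFs regular at $Q^2=0$. These terms are the $++$ components of conserved symmetric tensors. They are built from the bilinears as before, using $P^\mu P^\nu$ for the first two, $P^{(\mu}\gamma^{\nu)}$ for the third, and $\gamma^\mu\otimes\gamma^\nu$ for the last.

At fixed $\hat e$, Eq.~(\ref{eq:exmom}) describes the sum of independent displacements $\vec b=\frac12\gamma_{2j+4}\vec d+\vec c$, with
\begin{equation}
\langle\vec c\,\rangle=-\frac{\sqrt{2\epsilon}\,L}{1+\epsilon}\,\vec d,\qquad
\langle c^2\rangle=L^2\,\frac{\epsilon+d^2}{1+\epsilon}.
\end{equation}
The choice $L=(j+2)(1+\epsilon)/\sqrt{2\epsilon}$ makes the dipole moment vanish, as it must. Then
\begin{align}
\langle b^2\rangle&=\langle c^2\rangle-(j+2)(j+\tfrac32)\,d^2\nonumber\\
&\le\tfrac12(j+2)^2(1+\epsilon)(1+d^2/\epsilon).
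\end{align}
In the helicity-$j$ state, $\hat e$ has weight $(1+e_z)^{2j}$, so that $\langle d^2\rangle\le2\langle1-e_z\rangle=2/(j+1)$. Setting $\epsilon^2=2/(j+1)$ gives
\begin{equation}
R_j\le\frac{j+2}{\sqrt2\,M}\Big(1+\sqrt{\frac{2}{j+1}}\,\Big).
\end{equation}
The smallest radii compatible with covariance and positivity are thus $\sqrt{2j}/M$ for charge and $j/(\sqrt2M)$ for momentum, each up to a factor $1+O(j^{-1/2})$.

Equation~(\ref{eq:fact}) also controls large distances. Choose $2n+1$ distinct angles with $|\cos\varphi_a|<1$, and call the corresponding spin directions $\vec s_a$. Trigonometric interpolation of $H$ at $\varphi=0$ gives, with constants $c_a$,
\begin{equation}
G_{\hat y}(Q)=(1+i\kappa)^N\sum_a\frac{c_a\,G_{\vec s_a}(Q)}{(1+i\kappa\cos\varphi_a)^N}.
\label{eq:interp}
\end{equation}
Suppose that $e^{2Mb}\rho$ is absolutely integrable. Both sides are then analytic for $|{\rm Im}\,\kappa|<1$ and continuous up to the boundary. At $\kappa=i$ one finds $\int d^2b\,e^{-2Mb_x}\rho_{\hat y}=0$, which a non-negative density of unit weight cannot satisfy. Every non-negative density with $2j>n$ therefore has
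\begin{equation}
\int d^2b\;e^{2Mb}\,{\rm tr}\,\rho(\vec b)=\infty .
\label{eq:tail}
\end{equation}
The exponent is optimal for every such spin, since for the examples (\ref{eq:exch}) and (\ref{eq:exmom}) the integral converges with any smaller one.

A version of this result holds for densities of either sign. If $e^{\mu b}\rho$ is absolutely integrable for some $\mu>2M$, then Eq.~(\ref{eq:interp}) has a zero of order at least $N$ at $\kappa=i$. The profile $p(b_x)=\int db_y\,\rho_{\hat y}$ then obeys
\begin{equation}
\int dx\;x^k e^{-2Mx}p(x)=0,\qquad k=0,\dots,N-1 .
\end{equation}
It must change sign at least $2j-n$ times, for otherwise a polynomial of degree below $N$ could be matched to its sign.

The Fourier integral of a probability distribution, if analytic at the origin, converges up to the first singularity on the imaginary axis~\cite{Lukacs}. Equation~(\ref{eq:tail}) hence requires ${\rm tr}\,G$ to be singular somewhere in $0\le q^2\le4M^2$. Suppose that the only singularities of the $T^{++}$ matrix elements are spin-2 poles, as expected for a large number of colors. The lightest pole mass is then at most twice the mass of any particle with $j\ge3/2$. The role of such poles in restoring causality was discussed in Ref.~\cite{KK}.

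For spin 1 one can go further. In the basis of linear polarizations along $\hat b$, $\hat\phi=\hat z\times\hat b$ and $\hat z$, the rotational and discrete symmetries leave four radial functions,
\begin{equation}
\rho=A\,|\hat b\rangle\langle\hat b|+B\,|\hat\phi\rangle\langle\hat\phi|
+C\,|\hat z\rangle\langle\hat z|+E\,\hat\phi\cdot\vec S .
\end{equation}
In the notation of Ref.~\cite{CV}, $\rho_0=C$ and $\rho_1=(A+B)/2$, while $A$ and $B$ are the values of $\rho_{T0}$ along and across the polarization axis. Non-negativity means $A,B,C\ge0$ and $E^2\le AC$.

In Cartesian components the angular condition~\cite{CJ,CV} reads $G_{zz}=G_{yy}+\eta(G_{xx}+G_{yy})+QG_{xz}$. Define ${\cal I}f(b)=\int_b^\infty f(b')\,db'/b'$. Both ${\cal I}f$ and $f\sin^2\phi_b$ have the transform $\int d^2b\,f\,J_1(Qb)/(Qb)$ for $\vec q$ along $x$. The condition is therefore equivalent to
\begin{equation}
C=B+{\cal I}(A-B)-\tfrac14\nabla^2(A+B)-\vec\nabla\cdot(\hat bE).
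\label{eq:ac}
\end{equation}

Let $r^2=-6G_C'(0)$ and ${\cal Q}=G_Q(0)$, and let $\alpha$ and $\beta$ be the integrals of $b^2A$ and $b^2B$ over the plane. Expanding $G_{yy}=G_C-\frac23\eta G_Q$ and $G_{yy}-G_{xx}=2\eta t_2$, and using Eqs.~(\ref{eq:mult}) and (\ref{eq:ac}), one finds
\begin{align}
\alpha+3\beta&=\tfrac83(r^2+{\cal Q}),\qquad \alpha-\beta=4(1-g-{\cal Q}),\nonumber\\
R_0^2&=\tfrac23(r^2+{\cal Q})-2(g-1),
\label{eq:dict}
\end{align}
and $\int d^2b\,bE=2-g$. Since $\int d^2b\,A\le2$ and $\int d^2b\,C=1$, the Schwarz inequality gives $(g-2)^2\le2R_0^2$ and $(g-2)^2\le\alpha$. These two conditions and $\beta\ge0$ read
\begin{align}
r^2+{\cal Q}&\ge\tfrac34\,g^2,\label{eq:a}\\
2r^2-7{\cal Q}&\ge3(g^2-g+1),\label{eq:b}\\
2r^2+5{\cal Q}&\ge3(1-g).\label{eq:c}
\end{align}

Equations~(\ref{eq:a}) and (\ref{eq:c}) are saturated together for every $g\ge2$. Let $A/2$ be the radial probability density for which $b^2=2\gamma_2\gamma_{1+\nu}\gamma'_{1+\nu}$, with three independent factors. Its Mellin transform is
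\begin{equation}
\tilde A(\zeta)\equiv\int d^2b\,b^{2\zeta}A
=2^{\zeta+1}\Gamma(\zeta+2)\frac{\Gamma(\zeta+1+\nu)^2}{\Gamma(1+\nu)^2}.
\end{equation}
Set $B=0$, $E=-\nu A/b$ and $C=\nu^2A/b^2$, with $C=\delta^2(\vec b)$ if $\nu=0$. This density is non-negative and normalized, with $g=2+2\nu$, $R_0^2=2\nu^2$ and $\beta=0$.

It remains to verify Eq.~(\ref{eq:ac}). For ${\rm Re}\,\zeta>0$ its Mellin transform is
\begin{equation}
\tilde A(\zeta)=2(\zeta+1)(\zeta+\nu)^2\,\tilde A(\zeta-1),
\end{equation}
which holds. The two sides of Eq.~(\ref{eq:ac}) can thus differ only at $\vec b=0$, so their Fourier transforms differ by a polynomial in $Q^2$. This polynomial is $o(Q^2)$ at infinity by the Riemann--Lebesgue lemma, and is zero at $Q=0$ by normalization. It therefore vanishes.

For $g=2$, Eqs.~(\ref{eq:a})--(\ref{eq:c}) are also sufficient. They describe the region $\alpha,\beta\ge0$, $\alpha+3\beta\ge8$. Mixtures of allowed densities are allowed, so we need only realize its two unbounded edges, and we do so with $E=0$.

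For the edge $\beta=0$, dilate the $\nu=0$ solution to $A_\ell=\ell^{-2}A(b/\ell)$, with $\ell\ge1$. Equation~(\ref{eq:ac}) gives $C=(1-\ell^{-2}){\cal I}A_\ell+\ell^{-2}\delta^2(\vec b)\ge0$, and $\alpha=8\ell^2$.

For the edge $\alpha=0$, take $A=0$ and any radial probability distribution $C$. Equation~(\ref{eq:ac}) becomes $B=(1-\frac14\nabla^2)^{-1}(C+{\cal I}B)$. The inverse operator is a convolution with the positive normalized kernel $2K_0(2b)/\pi$. The operator ${\cal I}$ preserves positivity, and multiplies the total weight by $1/2$ and the second moment by $1/4$. Iteration therefore converges to a solution $B\ge0$ of weight 2, with $\beta=(8+4R_0^2)/3$. Any $R_0^2\ge0$ can be chosen, which completes the proof.

A spin-1 particle with $g=2$ and non-negative charge density thus has $r^2\ge10/(3M^2)$. If it also has the natural quadrupole moment ${\cal Q}=-1$, then $r\ge2/M$. Both values are attained. The second is twice the radius of the tree-level $W$ boson, for which $G_C=1-2\eta/3$~\cite{BH}.

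The deuteron lies far inside these bounds. With $r=2.128$~fm and $g=1.714$~\cite{CODATA}, Eqs.~(\ref{eq:b}) and (\ref{eq:c}) allow quadrupole moments between $-1.82$ and $1.28$~fm$^2$, against the measured $0.286$~fm$^2$. Equation~(\ref{eq:ac}), which needs no positivity, is more informative here. For smooth densities $A(0)=B(0)$, and
\begin{align}
\rho_1(0)-\rho_0(0)=&\int_0^\infty\frac{db}{b}\,(B-A)\nonumber\\
&+\frac{\nabla^2\rho_1(0)}{2M^2}+\frac{2E'(0)}{M}.
\end{align}
Two features seen in Ref.~\cite{CV}, the central depletion of the helicity-zero state and the stretching of $\rho_{T0}$ across the polarization axis, are tied together by this identity. It holds for any FF fit with smooth densities, although central densities themselves depend on the fit~\cite{Liang}.

In summary, Eq.~(\ref{eq:rho}) gives all covariant transverse charge densities, for every spin and polarization. Above spin 1/2 for charge, and above spin 1 for momentum, a non-negative density has a minimal radius and a slowest-decaying part of range at least $1/(2M)$. The range is optimal for each spin, and the radius bounds are optimal to leading order in $j$. Optimality here refers to covariance and positivity; we do not claim that a field theory realizes the extremal densities. The exact minimum of $R_j$ at finite spin, and the full spin-1 region for $g\ne2$, remain open.

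\end{document}
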